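\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{maincorollary}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\widehat{\mathbb{Z}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\Gamma}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\kG}{\check{\Gamma}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\dd}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ol}{\overline}
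\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Congruence kernels of symmetric mapping class groups]{Centrality of congruence kernels for symmetric mapping class groups of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a hyperbolic surface $S$ of finite type and genus at least $3$, so that some nontrivial element fixes a point or a puncture. With no hypothesis on $S/G$, we prove that the congruence kernel of the centralizer of $G$ is exactly the kernel of its conjugation action on the profinite mapping class group of $S$. The key fact is that congruence kernels become central when a handle is added. We also show, in every genus, that the reductions of the $\SO(3)$ quantum representations have congruence kernels in the mapping class group, meaning that their kernels are congruence subgroups, and that torsion elements are conjugacy distinguished.
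\bigskip

\noindent{\bf AMS Math Classification:} 57K20, 20E18, 14G32.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The congruence subgroup property}
A \emph{hyperbolic surface} is here a connected oriented surface $S$ of finite type, without boundary, with $\chi(S)<0$. Let $\ol S$ be the closed surface obtained by filling in its punctures. Let $\G(S)$ be the mapping class group of $S$, whose elements may permute the punctures. We write $Z_G$ for the centralizer in $\G(S)$ of a subgroup or element $G$.

Let $L\leq\G(S)$. A subgroup of $L$ is a \emph{congruence subgroup} if it contains the kernel of $L\to\Out(\pi_1(S)/K)$ for some characteristic subgroup $K$ of finite index. The \emph{congruence kernel} of $L$ is
\[
\K(L)=\ker\bigl(\wh L\to\Out(\hp_1(S))\bigr),
\]
where hats denote profinite completions. By compactness, a subgroup of finite index in $L$ is a congruence subgroup if and only if its closure in $\wh L$ contains $\K(L)$. The group $L$ has the \emph{congruence subgroup property} if $\K(L)=1$. We put $\K(S)=\K(\G(S))$. If $\ol L$ is the closure of $L$ in $\hG(S)$, then the image of $\K(L)$ in $\hG(S)$ is $\ol L\cap\K(S)$.

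Ivanov \cite{Problems} asked whether $\K(S)$ is always trivial. It is trivial in genus at most $2$ \cite{DDH,Asada,hyp,CongTop}, and the question is open in each higher genus. Wilton \cite{Wilton} derived a positive answer from the residual finiteness of all hyperbolic groups, but a counterexample to that hypothesis has been announced \cite{OAI}. We write $\K_h$ for the congruence kernel of the closed surface of genus $h\geq2$, and set $\K_0=\K_1=1$.

The results closest to ours concern subgroups. For a finite group $G$ acting on $S$, Boggi \cite[Theorem~A]{Sym} proved that $Z_G$ has the congruence subgroup property if the mapping class group of $S/G$, punctured at the branch points, has it. Klukowski \cite{Klu} proved a similar conditional theorem for stabilizers of multicurves. These results are unconditional only when the quotient, or each complementary piece, has genus at most $2$. Our main theorem has no such restriction.

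Call a subgroup $G\leq\G(S)$ \emph{unramified} if its image in $\G(\ol S)$ is realized by a finite group, possibly trivial, acting freely on $\ol S$. In genus at least $2$, a finite $G$ fails to be unramified exactly when some nontrivial element fixes a point or a puncture of $S$.

\begin{maintheorem}{A}
Let $S$ be a hyperbolic surface of genus $g$ and $G$ a subgroup of $\G(S)$.
\begin{enumerate}
\item If $G$ is finite and $S/G$ has genus $h$, then $\K(Z_G)\cong\K_h$.
\item If $g\geq3$ and $G$, finite or infinite, is not unramified, then
\[
\K(Z_G)=\ker\bigl(\wh{Z}_G\to\Aut(\hG(S))\bigr),
\]
where $\wh Z_G$ acts by conjugation. In particular, the image of $\K(Z_G)$ in $\hG(S)$ is central.
\end{enumerate}
\end{maintheorem}

Part (i) contains Boggi's theorem and its converse. It follows quickly from his lemmas and from the known fact that $\K(S)$ depends only on the genus. Part (ii) is the new result. It applies, for instance, to an involution of a surface of genus $6$ with two fixed points, where the quotient has genus $3$. In terms of finite quotients it reads as follows.

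\begin{maincorollary}{B}
Under the hypotheses of Theorem~A(ii), a subgroup of $Z_G$ is a congruence subgroup if and only if, for some finite quotient $Q$ of $\G(S)$, it contains all elements of $Z_G$ with central image in $Q$.

In particular, let $U\leq\G(S)$ have finite index. If $U$ is self-normalizing, or is normal with centerfree quotient, then $U\cap Z_G$ is a congruence subgroup of $Z_G$.
\end{maincorollary}

The main step is Theorem~\ref{handle}: the congruence kernel of a subsurface of smaller genus is central in $\hG(S)$. It starts from Kent's theorem \cite{Kent}, which builds on Asada's method, that congruence kernels commute with point pushing maps. We push one foot of a handle instead of a point, and then use the braid relation to recover single Dehn twists. This is modeled on the generation of $\SL_{n+1}$ by the elementary matrices of the last row and column, familiar from the arithmetic theory \cite{BMS}.

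We do not settle Ivanov's question. By Theorem~A(i), proving $\K(Z_G)=1$ for a single finite $G$ with $h\geq3$ is the same as settling it in genus $h$. We also do not prove (ii) for unramified $G$, nor that the center of $\hG(S)$ is trivial. Section~\ref{open} discusses what is missing.

\subsection{Quantum representations}
Theorem~\ref{handle} also produces congruence subgroups of the whole mapping class group. Let $\G_g$ be the mapping class group of the closed surface of genus $g$, let $p\geq5$ be a prime and let $\zeta$ be a primitive $p$-th root of unity. The $\SO(3)$ quantum representation of level $p$ is a homomorphism $\rho_g\colon\G_g\to\PGL_d(\Z[\zeta])$. Detcherry, Godfard and Santharoubane \cite[Section~9]{DGS} raise the problem of showing that the kernels of its reductions are congruence subgroups.

\begin{maintheorem}{C}
For every $g\geq2$ and every nonzero ideal $J$ of $\Z[\zeta]$, the kernel of $\G_g\to\PGL_d(\Z[\zeta]/J)$ is a congruence subgroup.
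\end{maintheorem}

\subsection{Conjugacy separability of torsion elements}
An element $f$ of a group is \emph{conjugacy distinguished} if every element conjugate to $f$ in all finite quotients is conjugate to $f$. Boggi \cite[Theorem~C(ii)]{Sym} proved this for torsion elements of $\G(S)$ in genus at most $2$. We remove the restriction on the genus, by an argument independent of Theorem~A.

\begin{maintheorem}{D}
For every hyperbolic surface $S$, the torsion elements of $\G(S)$ are conjugacy distinguished.
\end{maintheorem}

\section{Preliminary results}
\subsection{Punctures and finite covers}
We use without comment that profinite completion is right exact. The kernel $\G[3]$ of the action of $\G(S)$ on $H_1(S,\Z/3)$ is torsion-free and fixes each puncture. Its closure in $\hG(S)$ is open and contains $\K(S)$. Hence, for all $L\leq\G(S)$,
\begin{equation}\label{level}
\ol L\cap\K(S)\subseteq\ol{L\cap\G[3]}.
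\end{equation}
Let $\kG(S)=\hG(S)/\K(S)$. For a set $R$ of punctures, $\G(S;R)$ is the stabilizer of $R$, and $\kG(S;R)$ is its closure in $\kG(S)$. We need three known results.

\begin{theorem}\label{known}
Let $S$ be a hyperbolic surface.
\begin{enumerate}
\item \cite[Corollary~4.7 and Proposition~4.9]{CongTop} Let $R\subset S$ be finite and let $B_R$ be the braid group of $S$ based at $R$. The Birman sequence induces an exact sequence
\[
1\to\wh B_R\to\kG(S\ssm R;R)\to\kG(S)\to1 .
\]
\item \cite[Lemmas~2.3, 3.1, 3.3 and Remark~3.2]{Sym} Let a finite group $G$ act faithfully on $S$ preserving the orientation. Let $N$ be its normalizer in $\G(S)$, and let $X$ be $S/G$ with the branch points removed. The descent homomorphism $N\to\G(X)$ induces an isomorphism $\K(N)\to\K(X)$.
\item \cite[Theorem~D]{HM}, see also \cite[Section~6]{Procong}. If $S$ has genus at least $3$, then $\kG(S)$ is centerfree.
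\end{enumerate}
\end{theorem}

The lemmas quoted in (ii) leave out the case where $S/G$ is a closed sphere with three branch points. There $N$ and $\G(X)$ are finite and both kernels are trivial.

By (i), the group $\wh B_R$ embeds in $\hG(S\ssm R;R)$ with quotient $\hG(S)$. Comparing the two exact sequences shows that filling in $R$ induces an isomorphism
\begin{equation}\label{fill}
\K(S\ssm R)\xrightarrow{\ \sim\ }\K(S).
\end{equation}

\subsection{Profinite surface groups}
Let $\Pi=\pi_1(S)$. The following facts are standard.
\begin{itemize}
\item[(S1)] The profinite completion of a finitely generated subgroup of $\Pi$ embeds in $\wh\Pi$. This follows from subgroup separability \cite{Scott}.
\item[(S2)] If $\delta\in\Pi$ is nontrivial and not a proper power, then its centralizer in $\wh\Pi$ is $\ol{\langle\delta\rangle}\cong\ZZ$. In particular, $\wh\Pi$ is centerfree. Indeed, all subgroups of finite index in $\Pi$ are conjugacy separable \cite{Stebe}, and for such groups the centralizer of an element is dense in its profinite centralizer \cite[Corollary~12.3]{Min}.
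\end{itemize}

\begin{lemma}\label{cyclic}
Let $S$ be closed and let $f\in\G(S)$ have infinite order. If $\lambda\in\ZZ$ and $f^\lambda\in\K(S)$, then $\lambda=0$.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime and $\Pi^{(\ell)}$ the pro-$\ell$ completion of $\Pi$. Nonconjugate elements of $\Pi$ remain nonconjugate in $\Pi^{(\ell)}$ \cite{Paris}, and an automorphism of $\Pi$ that fixes all conjugacy classes is inner \cite{Gro}. So $\G(S)$ embeds in $\Out(\Pi^{(\ell)})$, which is virtually pro-$\ell$. The closure of $\langle f\rangle$ in this group is infinite, so its Sylow $\ell$-subgroup is $\Z_\ell$. Hence the $\ell$-component of $\lambda$ vanishes, for every $\ell$.
\end{proof}

\subsection{Surfaces with one boundary component}
For a compact surface $Y$, let $\G(Y,\dd)$ be the group of mapping classes fixing $\dd Y$ pointwise. The Dehn twist about a curve $a$ is denoted by $T_a$.

Let $\Sigma$ be compact, connected, of genus $h\geq1$, with one boundary component. Put $F=\pi_1(\Sigma,*)$ with $*\in\dd\Sigma$, and
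\[
\K(\Sigma,\dd)=\ker\bigl(\hG(\Sigma,\dd)\to\Aut(\wh F)\bigr).
\]
An orientation-preserving embedding $j\colon\Sigma\to S$ induces $j_*\colon\hG(\Sigma,\dd)\to\hG(S)$, through extension by the identity.

\begin{lemma}\label{model}
The map $j_*$ sends $\K(\Sigma,\dd)$ into $\K(S)$. If $S$ has genus $h$, then $j_*\colon\K(\Sigma,\dd)\to\K(S)$ is an isomorphism.
\end{lemma}
\begin{proof}
The group $\pi_1(S,j(*))$ is generated by $F$ and by the loops outside the interior of $j(\Sigma)$, and $\G(\Sigma,\dd)$ fixes the latter. This proves the first assertion.

For the second, suppose first that $S$ is $\Sigma$ capped with a once punctured disc. Then $j_*$ is onto, and its kernel is the closure of $\langle T_{\dd\Sigma}\rangle$. Let $\delta\in F$ be the boundary loop, oriented so that $T_{\dd\Sigma}$ acts as conjugation by $\delta$. If $j_*(x)\in\K(S)$, then $x$ acts on $\wh F$ as conjugation by some $u$. Since $x$ fixes $\delta$, (S2) gives $u=\delta^\lambda$ with $\lambda\in\ZZ$. As $\wh F$ is centerfree, the coset $x\ker j_*$ contains exactly one element of $\K(\Sigma,\dd)$, namely $xT_{\dd\Sigma}^{-\lambda}$.

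In general, the complement of $j(\Sigma)$ in $\ol S$ is a disc. We reduce to the first case by \eqref{fill}, either filling in all punctures but one or, if $S$ is closed, removing a point of this disc.
\end{proof}

\section{Proof of Theorem~A}
\subsection{Adding a handle}
We keep the notation of Lemma~\ref{model}.

\begin{theorem}\label{handle}
If $S$ has genus $g>h$, then $j_*(\K(\Sigma,\dd))$ lies in the center of $\hG(S)$. The restriction of $j_*$ to $\K(\Sigma,\dd)$ does not depend on the embedding $j$.
\end{theorem}
\begin{proof}
Any two embeddings differ by a homeomorphism of $S$, so the second assertion follows from the first. Let $c\in\K(\Sigma,\dd)$ and $z=j_*(c)$. By Lemma~\ref{model}, $z\in\K(S)$. All commutators $[z,y]$ with $y\in\hG(S)$ lie in $\K(S)$, so by \eqref{fill} their triviality can be tested in $\hG(\ol S)$. We may therefore assume that $S$ is closed. We identify $\Sigma$ with $j(\Sigma)$. Let $A$ be the subgroup of elements of $\G(S)$ that commute with $z$. We must show that $A=\G(S)$.

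Recall the Lickorish curves $a_1,\dots,a_g$, $b_1,\dots,b_g$, $e_1,\dots,e_{g-1}$, whose twists generate $\G(S)$ \cite[Chapter~4]{FM}. The curve $b_i$ meets each of $a_i$, $e_{i-1}$, $e_i$ once, and there are no other intersections. The curves $a_i,e_i,a_{i+1}$ bound a pair of pants. By change of coordinates, we may assume that:
\begin{itemize}
\item $\Sigma$ contains $a_i,b_i$ for $i\leq h$ and $e_i$ for $i<h$;
\item $e_h$ crosses $\dd\Sigma$ twice;
\item all the other Lickorish curves are disjoint from $\Sigma$.
\end{itemize}
Twists about curves disjoint from $\Sigma$ commute with $\G(\Sigma,\dd)$, so they belong to $A$. Put $a=a_{h+1}$ and $b=b_{h+1}$.

\emph{Step 1: $z$ commutes with the maps that push $a$ around $\Sigma$.}
Let $Y$ be a regular neighborhood of the union of $\Sigma$ and the pair of pants bounded by $a_h,e_h,a$. It has genus $h$ and two boundary components, one of which is isotopic to $a$. Cap that component with a disc. The resulting surface $Y^+$ is $\Sigma$ with a collar attached. Let
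\[
P=\ker\bigl(\G(Y,\dd)\to\G(Y^+,\dd)\bigr).
\]
The capping sequence and the Birman sequence \cite[Proposition~3.19 and Theorem~4.6]{FM} give an exact sequence
\[
1\to\langle T_a\rangle\to P\to F\to1 .
\]
Here $F$ is identified with the fundamental group of $Y^+$, based at the center of the disc, by means of a path in the collar. The group $\G(\Sigma,\dd)$ acts on $P$ by conjugation. Since it fixes that path, the induced action on $F$ is the natural one.

As $P$ is finitely generated, this action extends to an action of $\hG(\Sigma,\dd)$ on $\wh P$. By continuity, the maps $\wh P\to\wh F$ and $\wh P\to\hG(S)$ are equivariant. Let $w\in P$. Since $c$ acts trivially on $\wh F$, the element $c(w)w^{-1}$ of $\wh P$ lies in the closure of $\langle T_a\rangle$. So in $\hG(S)$ we have
\[
zwz^{-1}w^{-1}=T_a^\lambda\qquad\text{for some }\lambda\in\ZZ .
\]
The left side lies in $\K(S)$, so it acts trivially on $H_1(S,\ZZ)$. The right side sends $[b]$ to $[b]\pm\lambda[a]$. Hence $\lambda=0$, and $A$ contains the image of $P$.

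\emph{Step 2: $z$ commutes with single twists.}
Let $\varphi\in\G(\Sigma,\dd)$, and put $u=\varphi(a_h)$ and $v=\varphi(e_h)$. The curves $u$ and $v$ are disjoint and become isotopic in $Y^+$. So $w=T_uT_v^{-1}$ lies in $P$, and $w\in A$ by Step~1. Since $\varphi$ fixes $b$, the curve $b$ is disjoint from $u$ and meets $v$ once. Thus $T_u$ commutes with $T_b$ and $T_v$, and the braid relation gives
\[
w^{-1}T_bw=T_vT_bT_v^{-1}=T_b^{-1}T_vT_b .
\]
Both $w$ and $T_b$ lie in $A$. Hence $T_v\in A$, and then $T_u\in A$.

Taking $\varphi=1$ gives $T_{e_h}\in A$. As $\varphi$ varies, $u$ runs through all nonseparating curves of $\Sigma$, which include the Lickorish curves contained in $\Sigma$. So $A$ contains all the Lickorish generators.
\end{proof}

\subsection{Finite groups}
We first prove Theorem~A(i). Let $G$ be finite, and let $N$ and $X$ be as in Theorem~\ref{known}(ii). The group $G$ embeds in $\Out(\hp_1(S))$ because $\G[3]$ is torsion-free. Hence $\K(N)$ acts trivially on $G$ by conjugation, and so lies in the open subgroup $\wh Z_G$ of $\wh N$. Therefore descent gives
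\begin{equation}\label{descent}
\K(Z_G)=\K(N)\xrightarrow{\ \sim\ }\K(X).
\end{equation}
If $h\leq1$, then $\K(X)=1$. If $h\geq2$, then $\K(X)\cong\K_h$ by \eqref{fill}. This proves (i).

\begin{proposition}\label{prime}
Let $S$ be closed and let $G$ be a group of prime order $p$ acting on $S$ with a fixed point. Then $\ol{Z_G}\cap\K(S)$ is central in $\hG(S)$.
\end{proposition}
\begin{proof}
By Theorem~A(i), we may assume that $S/G$ has genus $h\geq3$. We look for a subsurface $\Sigma\subset X$ of genus $h$, with one boundary component, over which the cover is trivial.

Let $\mu\colon H_1(X,\Z)\to G\cong\Z/p$ be the monodromy. Let $\eta$ be the class of a small loop around a branch point $x_0$, so that $\mu(\eta)\neq0$. Pushing $x_0$ along a loop $\gamma$ acts on $H_1(X,\Z)$ by
\[
\xi\mapsto\xi+\langle\gamma,\xi\rangle\,\eta,
\]
for a suitable orientation of $\eta$. Take any subsurface $\Sigma_0\subset X$ of genus $h$ with one boundary component. The intersection form on $H_1(\Sigma_0,\Z)$ is unimodular and $\mu(\eta)$ generates $\Z/p$. So we can choose $\gamma$ with
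\[
\mu(\xi)+\langle\gamma,\xi\rangle\,\mu(\eta)=0\qquad\text{for all }\xi\in H_1(\Sigma_0,\Z).
\]
The image $\Sigma$ of $\Sigma_0$ under the push along $\gamma$ has trivial monodromy, as required.

The inclusion $j\colon\Sigma\to X$ thus lifts to $p$ embeddings $j_1,\dots,j_p\colon\Sigma\to S$ with disjoint images, which are permuted by $G$. In particular, $S$ has genus at least $ph>h$. The formula $\theta(f)=j_{1*}(f)\cdots j_{p*}(f)$ defines a homomorphism $\G(\Sigma,\dd)\to Z_G$, whose composite with descent is $j_*$. We extend $\theta$ to the profinite completions.

For $c\in\K(\Sigma,\dd)$, the image of $\theta(c)$ in $\hG(S)$ is $j_{1*}(c)\cdots j_{p*}(c)$. By Lemma~\ref{model} this product lies in $\K(S)$, so $\theta(c)\in\K(Z_G)$. By the same lemma, $j_*$ maps $\K(\Sigma,\dd)$ onto $\K(X)$. Since \eqref{descent} is injective, it follows that
\[
\K(Z_G)=\theta\bigl(\K(\Sigma,\dd)\bigr).
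\]
Finally, each $j_{i*}(c)$ is central by Theorem~\ref{handle}.
\end{proof}

\subsection{Curves and elements of infinite order}
\begin{proposition}\label{curve}
Let $S$ be closed and let $\G_a$ be the stabilizer of an essential simple closed curve $a$. Then $\ol{\G_a}\cap\K(S)$ is central in $\hG(S)$.
\end{proposition}
\begin{proof}
Let $Y_i$ be the one or two components of the complement of an open annulus around $a$. Each has positive genus, smaller than that of $S$. An element of $\G_a$ that exchanges the sides of $a$ either negates $[a]\neq0$ or exchanges the homologies of the two components. So it is not in $\G[3]$. Hence $\G_a\cap\G[3]$ lies in the image of $\prod_i\G(Y_i,\dd)$. By \eqref{level}, every $x\in\ol{\G_a}\cap\K(S)$ is the image of some $(x_i)\in\prod_i\hG(Y_i,\dd)$.

Fix $i$ and a base point $*\in\dd Y_i$, and let $\delta$ be the boundary loop at $*$. The tuple $(x_i)$ acts on $\hp_1(S,*)$ as conjugation by some $u$, and it fixes $\delta$. By (S2), $u\in\ol{\langle\delta\rangle}$. By (S1), $\hp_1(Y_i,*)$ embeds in $\hp_1(S,*)$. The other factor, if there is one, acts trivially on this subgroup. So $x_i$ acts on $\hp_1(Y_i,*)$ by an inner automorphism. In other words, the image of $x_i$ in $\hG(\inte Y_i)$ lies in $\K(\inte Y_i)$.

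Choose $\Sigma_i\subset\inte Y_i$ of the same genus as $Y_i$, with one boundary component. By Lemma~\ref{model}, there is $c_i\in\K(\Sigma_i,\dd)$ with the same image as $x_i$ in $\hG(\inte Y_i)$. Then $x_i$ and the image of $c_i$ in $\hG(Y_i,\dd)$ differ by profinite powers of the boundary twists of $Y_i$. All these twists map to $T_a$. Thus
\[
x=zT_a^\lambda\qquad\text{with }\lambda\in\ZZ,
\]
where $z$ is the product of the images of the $c_i$. The element $z$ lies in $\K(S)$ and is central, by Lemma~\ref{model} and Theorem~\ref{handle}. So $T_a^\lambda\in\K(S)$, and $\lambda=0$ by Lemma~\ref{cyclic}.
\end{proof}

\begin{proposition}\label{infinite}
Let $S$ be closed and let $f\in\G(S)$ have infinite order. Then $\ol{Z_f}\cap\K(S)$ is central in $\hG(S)$.
\end{proposition}
\begin{proof}
We use \eqref{level} and standard facts of Nielsen--Thurston theory \cite{Ivanov}. If $f$ is pseudo-Anosov, then $Z_f$ is virtually cyclic. So the torsion-free group $Z_f\cap\G[3]$ is infinite cyclic, and $\ol{Z_f}\cap\K(S)=1$ by Lemma~\ref{cyclic}.

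Otherwise $f$ has a nonempty canonical reduction system, which is preserved by $Z_f$. An element of $\G[3]$ that preserves a multicurve fixes each of its curves. So $Z_f\cap\G[3]\leq\G_a$ for some curve $a$, and Proposition~\ref{curve} applies.
\end{proof}

\subsection{Conclusion of the proof}
Let $g\geq3$ and suppose that $G$ is not unramified. If the image of $G$ in $\G(\ol S)$ is infinite, it contains an element $f$ of infinite order, because $\G(\ol S)$ is virtually torsion-free. If the image is finite, realize it by an action on $\ol S$. This action is not free, so there is an element $f$ of prime order with a fixed point.

Let $x\in\ol{Z_G}\cap\K(S)$. Its image in $\hG(\ol S)$ lies in $\ol{Z_f}\cap\K(\ol S)$, so it is central by Proposition~\ref{infinite} or Proposition~\ref{prime}. For $y\in\hG(S)$, the commutator $[x,y]$ is then an element of $\K(S)$ with trivial image in $\K(\ol S)$. By \eqref{fill} it is trivial. Hence $x$ is central.

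Conversely, the center of $\hG(S)$ lies in $\K(S)$ by Theorem~\ref{known}(iii). So an element of $\wh Z_G$ has image in $\K(S)$ if and only if its image is central. This proves Theorem~A(ii).\qed

\begin{proof}[Proof of Corollary~B]
For a finite quotient $Q$ of $\G(S)$, let $V_Q\leq\wh Z_G$ be the preimage of the center of $Q$. These open subgroups form a filtered family. By Theorem~A(ii), their intersection is $\K(Z_G)$. By compactness, an open subgroup of $\wh Z_G$ contains $\K(Z_G)$ if and only if it contains some $V_Q$. This is the first assertion.

For the second, let $Q$ be the quotient of $\G(S)$ by the normal core of $U$. In both cases, the image of $U$ contains the center of $Q$.
\end{proof}

\section{Congruence subgroups of the whole mapping class group}
\subsection{Proof of Theorem~C}
The $\SO(3)$ topological quantum field theory of level $p$ \cite{BHMV} gives a projective representation $\rho_g$ of $\G_g$ on a $\Q(\zeta)$-vector space $V_g$. We use the following properties, for which see also \cite{DGS}.
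\begin{itemize}
\item[(Q1)] In a suitable basis, $\rho_g$ takes values in $\PGL_d(\Z[\zeta])$, where $d=\dim V_g$ \cite{GM}.
\item[(Q2)] For $g\geq3$, the representation $\rho_g$ is absolutely irreducible (see \cite{Rob,GM2}, or \cite[Theorem~1.2]{DGS}).
\item[(Q3)] Let $\Sigma$ have genus $g$ and one boundary component, and embed it by $j$ in the closed surface of genus $g+1$. By the gluing formula \cite{BHMV}, $V_{g+1}$ has a summand $V_g\otimes V_1$ invariant under $\G(\Sigma,\dd)$. On it, $f$ acts projectively as $\rho_g(\bar f)\otimes1$, where $\bar f\in\G_g$ is obtained by capping with a disc.
\end{itemize}

Let $E$ be the completion of $\Q(\zeta)$ at a nonzero prime ideal of $\Z[\zeta]$, and let $\mathcal O$ be its ring of integers. By (Q1), $\rho_g$ and $\rho_{g+1}$ extend continuously to $\hG_g$ and $\hG_{g+1}$, with values in projective linear groups over $\mathcal O$. By continuity, (Q3) holds over $E$ for all $f\in\hG(\Sigma,\dd)$.

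Let $c\in\K(\Sigma,\dd)$ and let $M$ be a matrix representing $\rho_{g+1}(j_*c)$. By Theorem~\ref{handle}, for each $y\in\G_{g+1}$ the commutator of $M$ with a matrix representing $\rho_{g+1}(y)$ is a scalar $\varepsilon(y)$. The map $\varepsilon\colon\G_{g+1}\to E^\times$ is a homomorphism. It is trivial because $\G_{g+1}$ is perfect for $g+1\geq3$ \cite[Theorem~5.2]{FM}. By (Q2) and Schur's lemma, $M$ is a scalar. By (Q3), $\rho_g(\bar c)=1$ in $\PGL_d(\mathcal O)$.

By Lemma~\ref{model}, every element of $\K_g$ has the form $\bar c$. So $\K_g$ has trivial image modulo every power of every nonzero prime ideal. By the Chinese remainder theorem, it has trivial image in $\PGL_d(\Z[\zeta]/J)$.\qed

\subsection{What remains open}\label{open}
Theorem~\ref{handle} turns Ivanov's question into a question about the profinite topology alone.

\begin{proposition}\label{equiv}
Let $h\geq2$ and let $S$ be closed of genus $2h+1$. Let $\Sigma_1,\Sigma_2\subset S$ be disjoint subsurfaces of genus $h$, each with one boundary component. The projection to the first factor maps the kernel of
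\[
\Phi\colon\hG(\Sigma_1,\dd)\times\hG(\Sigma_2,\dd)\to\hG(S)
\]
onto $\K(\Sigma_1,\dd)\cong\K_h$. Moreover, $\K_h=1$ if and only if $\Phi$ is injective.
\end{proposition}
\begin{proof}
Identify $\Sigma_1$ with $\Sigma_2$ preserving the orientations. For $c\in\K(\Sigma_1,\dd)$, Theorem~\ref{handle} gives $\Phi(c,c^{-1})=1$.

Conversely, let $\Phi(x_1,x_2)=1$ and choose $*\in\dd\Sigma_1$. The pair $(x_1,x_2)$ acts on $\hp_1(S,*)$ as conjugation by some $u$. It fixes two simple loops $\alpha,\beta$ which lie outside the interiors of the $\Sigma_i$ and have intersection number $1$. By (S2), $u\in\ol{\langle\alpha\rangle}\cap\ol{\langle\beta\rangle}$, and this intersection is trivial, as one sees in $H_1(S,\ZZ)$. By (S1), $x_1\in\K(\Sigma_1,\dd)$. By symmetry, $x_2\in\K(\Sigma_2,\dd)$. Both assertions follow.
\end{proof}

\begin{remark}
The center would disappear from Theorem~A(ii) if $\G_g$, $g\geq3$, were good in the sense of Serre. Let $\iota$ be a hyperelliptic involution. Goodness implies that the centralizer of $\iota$ in $\hG_g$ is $\ol{Z_\iota}$ \cite[Theorem~A(iii)]{BZ}. The center of $\hG_g$ would then lie in $\ol{Z_\iota}\cap\K_g$, which is trivial by Theorem~A(i). So $\ol{Z_G}$ would embed in $\Out(\hp_1(S))$ for all $G$ as in Theorem~A(ii).
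\end{remark}

\section{Conjugacy separability}
Torsion elements of $\G(S)$ are realized by isometries of hyperbolic metrics on $S$. Such an isometry has a rotation angle at each fixed point and at each fixed puncture. We show that these angles can be read in finite quotients.

\begin{lemma}\label{angle}
Let $P$ be a puncture of a hyperbolic surface $S$. Two torsion elements of $\G(S;P)$ that are conjugate in $\hG(S;P)$ have the same rotation angle at $P$.
\end{lemma}
\begin{proof}
Replace $P$ by a boundary circle, and let $H$ be the group of mapping classes fixing this circle pointwise. It is a central extension of $\G(S;P)$ by the group generated by the boundary twist $t$. For $\lambda\in\ZZ$, the element $t^\lambda\in\wh H$ acts on $\hp_1(S)$ as conjugation by the $\lambda$-th power of the boundary loop. By (S2), $\lambda\mapsto t^\lambda$ is injective.

Let $f,f'$ be the two elements, let $n$ be a common multiple of their orders, and let $2\pi k/n$ and $2\pi k'/n$ be their angles. Undoing the rotations in a collar gives lifts $e,e'\in H$ with $e^n=t^k$ and $e'^n=t^{k'}$, after replacing $t$ by $t^{-1}$ if necessary. By hypothesis, $e'=xex^{-1}t^\lambda$ for some $x\in\wh H$ and $\lambda\in\ZZ$. Taking $n$-th powers gives $k'=k+n\lambda$. Hence $k\equiv k'\pmod n$.
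\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $f\in\G(S)$ have order $n$, and let $f'\in\G(S)$ be conjugate to $f$ in every finite quotient. By compactness, $f'=xfx^{-1}$ for some $x\in\hG(S)$. Since $\G(S)$ is residually finite \cite{Gro}, $f'$ has order $n$.

By Nielsen's classification of periodic maps \cite{Nielsen}, $f$ and $f'$ are conjugate in $\G(S)$ provided the following holds for all $0<k<n$ and every angle. The maps $f^k$ and $f'^k$ have the same number of fixed punctures with that angle, and the same number of fixed points in $S$ with that angle. Since $x$ conjugates $f^k$ to $f'^k$, it suffices to check this for $k=1$ and an arbitrary $f\neq1$.

\emph{Fixed punctures.} The group $\hG(S)$ acts on the set of punctures, and $P\mapsto x(P)$ is a bijection from those fixed by $f$ to those fixed by $f'$. Given $P$ fixed by $f$, choose $y\in\G(S)$ with $yx(P)=P$. Then $yx\in\hG(S;P)$ conjugates $f$ to $yf'y^{-1}$. By Lemma~\ref{angle}, the angle of $f$ at $P$ equals that of $f'$ at $x(P)$.

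\emph{Fixed points.} Choose $P\in S$, and put $\Pi=\pi_1(S,P)$ and $\G^*=\G(S\ssm P;P)$. By Theorem~\ref{known}(i), the sequence
\[
1\to\wh\Pi\to\hG^*\to\hG(S)\to1
\]
is exact. The preimage $\Delta$ of $\langle f\rangle$ in $\G^*$ is the Fuchsian group of lifts of the powers of $f$ to the hyperbolic plane. The preimage of $\langle f\rangle$ in $\hG^*$ is $\wh\Delta$.

The torsion elements of $\Delta$ over $f$ are the rotations about the points above the fixed points of $f$. So their $\Pi$-conjugacy classes correspond bijectively to these fixed points. The class of a fixed point $P_0$ contains $\psi f\psi^{-1}$, where $\psi$ is a diffeomorphism of $S$ isotopic to the identity with $\psi(P_0)=P$. The angle of this element at $P$ is the angle of $f$ at $P_0$.

Every torsion element of $\wh\Delta$ is conjugate to an element of $\Delta$ \cite[Theorem~5.1]{BCR}, and $\Delta$ is conjugacy separable \cite{FR}. An element over $f$ generates $\wh\Delta$ modulo $\wh\Pi$, so its $\wh\Delta$-conjugacy class is its $\wh\Pi$-conjugacy class. The same holds for $\Delta$ and $\Pi$. Hence the fixed points of $f$ correspond bijectively to the $\wh\Pi$-conjugacy classes of torsion elements of $\hG^*$ over $f$, and likewise for $f'$.

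Conjugation by a lift of $x$ to $\hG^*$ now gives a bijection between the fixed points of $f$ and those of $f'$. Corresponding points are represented by elements of $\G^*$ that are conjugate in $\hG^*$. By Lemma~\ref{angle}, applied to $S\ssm P$, they have the same angle.
\end{proof}

\end{document}
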